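\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Fix}{Fix}

\title{Completeness of the symmetric invariant manifolds\\ in the Fermi-Pasta-Ulam lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The fixed point sets of the symmetries of the periodic Fermi-Pasta-Ulam (FPU) lattice are invariant manifolds. We prove a converse. For any number of particles and any anharmonic analytic potential, we determine all closed sets, linear or not, that remain invariant when the amplitude is rescaled. They are the finite unions of fixed point sets, with two explicit exceptions: waves of period three in the $\beta$-lattice, and at most three harmonically oscillating modes when the anharmonic part of the potential is odd. This classifies in particular all invariant linear subspaces and closed invariant cones of a single lattice, and all closed sets that are invariant for two different $\beta$-lattices. The proof shows that, apart from the exceptions, the homogeneous parts of the Hamiltonian generate a Lie algebra that is transitive on the states with a given symmetry group. In the Klein-Gordon lattice the exceptions disappear.
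\end{abstract}

\section{Introduction}

The periodic Fermi-Pasta-Ulam (FPU) lattice \cite{FPU} is a ring of $n\geq 3$ unit masses joined by identical nonlinear springs. With positions $q_j$ and momenta $p_j$, its Hamiltonian is
\begin{equation}\label{ham}
H=\sum_{j\in\Z/n\Z}\frac12p_j^2+W(q_{j+1}-q_j)\ .
\end{equation}
We allow any real analytic $W:\R\to\R$ with Taylor series
\begin{equation}\label{pot}
W(x)=\frac12x^2+\sum_{m\in M}\frac{a_m}{m}x^m\ ,\qquad a_m\neq0\ ,\quad \emptyset\neq M\subset\{3,4,\ldots\}\ .
\end{equation}
The cases $M=\{3\}$ and $M=\{4\}$ are the $\alpha$-lattice and the $\beta$-lattice. The Toda lattice is also included.

Energy that is placed in certain sets of normal modes never leaves them. The first such sets were found by inspecting mode coupling coefficients, see Bivins, Metropolis and Pasta \cite{BMP}, Poggi and Ruffo \cite{PR} and Shinohara \cite{Shinohara}. Chechin, Novikova and Abramenko \cite{CNA} explained them by symmetry, under the name `bushes of normal modes'. Rink \cite{Rink} computed the fixed point sets of all symmetries in the dihedral group, and in the larger group that is present when $W$ is even. Later work lists the low dimensional fixed point sets and studies their stability \cite{CRZ,CR}.

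The symmetry method gives a sufficient condition for invariance. It does not tell us whether a given lattice has other invariant manifolds of the same kind. Indeed it is remarked in \cite{CRZ} that the particular form of the interaction may reduce the dimension of a bush. This does happen. The $\beta$-lattice has exact sinusoidal waves of period three \cite{Kosevich,PR}, and the standing ones can be shifted continuously along the lattice, which no discrete symmetry accounts for.

Converse statements are known in the theory of coupled cell networks. Stewart, Golubitsky and Pivato \cite{SGP} and Neuberger, Sieben and Swift \cite{NSS} determine which subspaces given by equations $x_i=x_j$, or $x_i=\pm x_j$, are invariant for all vector fields in an infinite dimensional class. There the shape of the manifold is prescribed and the nonlinearity is arbitrary. For the FPU lattice one wants to prescribe the nonlinearity and leave the shape arbitrary.

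Some hypothesis is of course needed, because every orbit and every energy surface is invariant. What distinguishes a bush is that it exists at every amplitude. Let us call a subset $N$ of phase space \emph{scalable} if $\lambda N$ is invariant for every $\lambda>0$. Equivalently, $N$ is invariant for all the potentials $\lambda^{-2}W(\lambda x)$. Every invariant linear subspace or cone of a single lattice is scalable. So is every set that is invariant regardless of the strength of the nonlinear terms.

In this paper we classify the closed scalable sets, without assuming that they are linear, symplectic or smooth. The result is Theorem \ref{main}: the manifolds of \cite{Rink} and their finite unions are the only ones, outside an explicit exceptional set of dimension at most four. The motions in the exceptional set are known \cite{Kosevich,PR,CNA,CRZ}. The new statement is that there is nothing else. To our knowledge this has not been proved before, even for linear subspaces.

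The proof has three steps. Section \ref{sub} treats linear subspaces of configuration space. Section \ref{cones} shows that invariant algebraic cones are linear. Section \ref{mfds} applies this to the cone on which a certain Lie algebra fails to be transitive. The use of Lie brackets, and of the product $\nabla F\cdot\nabla G$, is borrowed from the control theory of mechanical systems \cite{LM}.

\section{Normal modes}

As usual we remove the motion of the centre of mass. The phase space is then $E\times E$, where
$$E=\Big\{q\in\R^n\ \Big|\ \sum_jq_j=0\Big\}\ .$$
A set is invariant if every solution that meets it stays in it, for as long as it exists in either direction of time. Products and powers of vectors are taken entrywise, $\one=(1,\ldots,1)$, and a dot denotes the inner product.

Let $(Rq)_j=q_{j+1}$ and $D=R-\mathrm{Id}$, so that $Dq$ is the vector of spring extensions. The map $D$ is an isomorphism of $E$ and it commutes with $A=D^TD=2-R-R^{-1}$. The Taylor series of $H$ is $H_0+\sum_{m\in M}a_mP_m$, where
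$$H_0=\frac12|p|^2+\frac12\,q\cdot Aq\ ,\qquad P_m=\frac1m\sum_j(Dq)_j^m\ .$$
We write
$$\Phi_m(q)=\nabla P_m(q)=D^T(Dq)^{m-1}\ .$$

The space $E$ is the orthogonal sum of the eigenspaces $E_k$ of $A$, with $1\leq k\leq n/2$. Here $E_k$ consists of the waves $q_j=c\cos(2\pi kj/n+\theta)$ and the eigenvalue is $\omega_k^2$, with $\omega_k=2\sin(k\pi/n)$. The $\omega_k$ are positive and distinct, and $\dim E_k\leq2$. Let $\pi_k$ be the orthogonal projection onto $E_k$ and put
$$\varphi_t=\sum_k\frac{\sin\omega_kt}{\omega_k}\,\pi_k\ .$$
This map is invertible for small $t>0$, and $\varphi_t/t\to\mathrm{Id}$ as $t\to0$. The flows of $H_0$ and $P_m$ are
\begin{equation}\label{flows}
(q,p)\mapsto(\dot\varphi_tq+\varphi_tp,\ -A\varphi_tq+\dot\varphi_tp)\qquad\mbox{and}\qquad(q,p)\mapsto(q,\ p-t\Phi_m(q))\ .
\end{equation}

\section{Symmetry}

Following \cite{Rink}, let $(Sq)_j=-q_{-j}$ and $Tq=-q$. The maps $R,S,T$ act in the same way on $p$. Put $\Gamma=\langle R,S,T\rangle$ if $W$ is even and $\Gamma=\langle R,S\rangle$ otherwise. This finite orthogonal group preserves $H$, $H_0$ and every $P_m$ with $m\in M$.

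For a subgroup $G\subset\Gamma$ we call $V=E\cap\Fix G$ a \emph{symmetric subspace} and $V\times V$ a \emph{symmetric manifold}. The symmetric manifolds are invariant and hence scalable. There are finitely many, they include $\{0\}$ and $E\times E$, and their intersections are again symmetric manifolds.

Next we define the \emph{exceptional set} $\cE$ and divide it into \emph{exceptional leaves}.

\medskip\noindent
\textbf{(a)} Suppose that $M=\{4\}$ and that $3$ divides $n$. Let $\Pi=E_{n/3}=E\cap\Fix R^3$ and $\cE=\Pi\times\Pi$. A vector $u=(x,y,z,x,y,z,\ldots)\in\Pi$ has $x+y+z=0$, so that
\begin{equation}\label{cubic}
u^3=s_2u+s_3\one\ ,\qquad s_2=\tfrac12(x^2+y^2+z^2)\ ,\quad s_3=xyz\ .
\end{equation}
Hence $P_4$ is a positive multiple of $|q|^4$ on $\Pi$, and $H|_\cE$ depends only on $|q|^2$ and $|p|^2$. The functions $|q|^2$, $q\cdot p$ and $|p|^2$ generate the action $(q,p)\mapsto(aq+bp,cq+dp)$ of $SL_2(\R)$ on $\cE$. Its orbits are therefore invariant, and these are the exceptional leaves. They are the level sets $q\wedge p=\mu\neq0$ of the angular momentum, the punctured planes $(\ell\times\ell)\setminus\{0\}$ with $\ell$ any line in $\Pi$, and the origin.

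\medskip\noindent
\textbf{(b)} Suppose that all $m\in M$ are odd and that $n$ is even. Consider the line spanned by $(1,-1,1,-1,\ldots)$ and, if $4$ divides $n$, the lines spanned by $(1,0,-1,0,\ldots)$ and $(0,1,0,-1,\ldots)$. These are symmetric subspaces, and $\cE$ is the union of the corresponding planes $\ell\times\ell$. On each of these lines all entries of $Dq$ have the same absolute value. So the $\Phi_m$ vanish and the motion is harmonic. The exceptional leaves are the individual orbits in $\cE$.

\medskip\noindent
In all other cases $\cE$ is empty.

\begin{theorem}\label{main}
A closed set $N\subset E\times E$ is scalable if and only if it is the union of finitely many symmetric manifolds and a closed union of exceptional leaves. If $M$ is finite, then $N$ is already scalable when $\lambda N$ is invariant for $|M|+1$ different values $\lambda>0$.
\end{theorem}

We begin by making the hypothesis algebraic. Let $\g$ be the Lie algebra of polynomials generated by $H_0$ and the $P_m$, $m\in M$, under the Poisson bracket. It is spanned by homogeneous polynomials. A set is called $\g$-invariant if it is invariant under the Hamiltonian vector field $X_F$ of every $F\in\g$.

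\begin{lemma}\label{lie}
The smooth vector fields that leave a closed set $N$ invariant form a Lie algebra. The set $N$ is scalable if and only if it is $\g$-invariant. For finite $M$ it suffices to test $|M|+1$ values $\lambda>0$.
\end{lemma}

\begin{proof}
Call $\nu$ a normal at $z\in N$ if no point of $N$ is closer to $z+\nu$ than $z$ is. Every smooth curve in $N$ through $z$ is orthogonal to $\nu$. Conversely, Bony's theorem \cite{Bony} says that a locally Lipschitz vector field that is orthogonal to all normals leaves $N$ invariant. This condition is linear in the vector field. If $X$ and $Y$ satisfy it, then the curves $s\mapsto e^{-tX}e^{sY}e^{tX}z$ lie in $N$. Their velocities at $s=0$ are orthogonal to $\nu$, and differentiation in $t$ gives $[X,Y](z)\cdot\nu=0$.

The set $\lambda N$ is invariant if and only if $f(\lambda)=\lambda^{-1}X_H(\lambda z)\cdot\nu$ vanishes for all $z\in N$ and all normals $\nu$ at $z$. The function $f$ is analytic on $\R$, with Taylor series
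$$X_{H_0}(z)\cdot\nu+\sum_{m\in M}a_m\lambda^{m-2}X_{P_m}(z)\cdot\nu\ .$$
So it vanishes for all $\lambda>0$ if and only if all these coefficients vanish. For finite $M$, Descartes' rule of signs shows that $f$ has at most $|M|$ positive zeros unless $f\equiv0$.
\end{proof}

\section{Invariant subspaces for arbitrary potentials}\label{sub}

Call a linear subspace $V\subset E$ \emph{admissible} if $AV\subset V$ and $\Phi_m(V)\subset V$ for all $m\in M$. Symmetric subspaces are admissible. By (\ref{cubic}), so are all lines in $\Pi$ in case (a). We show here that there are no others.

The first lemma concerns synchrony patterns on a ring, in the sense of \cite{SGP,NSS}. It is elementary and we claim no novelty for it.

\begin{lemma}\label{ring}
Let $U\subset\R^n$ be $A$-invariant and spanned by vectors with disjoint supports and entries in $\{0,\pm1\}$. Let $G$ be the group of those maps
\begin{equation}\label{signed}
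(gu)_j=\sigma u_{\varepsilon j+l}\ ,\qquad\sigma,\varepsilon=\pm1\ ,\quad l\in\Z/n\Z\ ,
\end{equation}
that fix $U$ pointwise. Then $U=\Fix G$.
\end{lemma}

\begin{proof}
Let $e_j\in U^*$ be the $j$-th coordinate. It is zero or, up to sign, an element of the dual basis. With $\Lambda=2-A$ we have
\begin{equation}\label{rec}
e_{j-1}+e_{j+1}=e_j\circ\Lambda\ .
\end{equation}
The space $U$ is defined by equations $u_i=\sigma u_j$ of two kinds: those with $e_i=\sigma e_j\neq0$, and those with $i=j$, $\sigma=-1$ and $e_i=0$. For each of them we shall find an $\varepsilon=\pm1$ with $e_{i+1}=\sigma e_{j+\varepsilon}$. The recursion (\ref{rec}) then gives $e_{i+s}=\sigma e_{j+\varepsilon s}$ for all $s$. This provides an element of $G$ whose fixed points satisfy $u_i=\sigma u_j$, and the lemma follows.

If $e_i=0$, then $e_{i+1}=-e_{i-1}$ and we take $\varepsilon=-1$. If $e_i=\sigma e_j\neq0$, then
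$$e_{i-1}+e_{i+1}=\sigma e_{j-1}+\sigma e_{j+1}\ .$$
When this sum is nonzero, it determines its two terms up to order, and $\varepsilon$ exists.

When the sum is zero, let $v$ be the basis vector with $v_i\neq0$. Now $e_i\circ\Lambda=0$ says that $\Lambda U\perp v$. Hence $\Lambda v\in U\cap U^\perp=\{0\}$, that is $v_{s+2}=-v_s$ for all $s$. If $v_{i+1}\neq0$, then $v$ has no zeros and $U=\R v$. The functionals $e_{j+1}$ and $e_{j-1}$ are then opposite, and one of them equals $\sigma e_{i+1}$. If $v_{i+1}=0$, then $v$ is supported on $i+2\Z$ and (\ref{rec}) gives $e_{s+2}=-e_s$ for all $s$. So $j=i+2t$ and $\sigma=(-1)^t$ for some $t$, and we take $\varepsilon=1$.
\end{proof}

\begin{proposition}\label{linear}
Every admissible subspace is symmetric or, in case (a), a line in $\Pi$.
\end{proposition}

\begin{proof}
Let $V$ be admissible, of dimension $d\geq1$. Put $U=DV$ and $\hat U=U\oplus\R\one$. Both are $A$-invariant. Since $(DSq)_j=(Dq)_{-j-1}$, the map $D$ conjugates $\langle R,S,T\rangle$ to the group of all maps (\ref{signed}), and $\langle R,S\rangle$ to the subgroup with $\sigma=1$. By Lemma \ref{ring}, $V$ is therefore symmetric in each of the following situations.
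\begin{itemize}
\item[(i)] $\hat U$ is closed under multiplication. It is then spanned by the indicator vectors of a partition, and a map (\ref{signed}) that fixes $\one$ has $\sigma=1$.
\item[(ii)] $W$ is even, and $U$ is spanned by vectors with disjoint supports and entries in $\{0,\pm1\}$.
\end{itemize}

Choose $m\in M$ odd if possible, and otherwise different from $4$ if possible. Put $\kappa=m-1$, and note that $\kappa$ is odd only if $W$ is even. For $u=Dq\in U$ we have $Au^\kappa=D\Phi_m(q)\in U$, and hence $u^\kappa\in\hat U$. Write $U^i$ for the span of all products of $i$ elements of $U$. By polarisation,
$$U^\kappa\subset\hat U\ .$$
For $\kappa=2$ this is (i), so let $\kappa\geq3$. Choose $u\in U$ whose support $J$ contains the supports of all elements of $U$, and put $X=U/u\subset\R^J$. This space contains the constants, so
$$X\subset X^2\subset\cdots\subset X^\kappa\ ,\qquad\dim X=d\ ,\quad\dim X^\kappa=\dim U^\kappa\leq d+1\ .$$

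Suppose first that $X^2\neq X$. Then $X^2=X^3$, so $X^\kappa=X^2$ is an algebra of dimension $d+1$, and $\hat U=u^\kappa X^\kappa$. Because $\one\in\hat U$, the vector $u$ has no zeros and $u^{-\kappa}\in X^\kappa$. Multiplication by $u^{-\kappa}$ is then a bijection of $X^\kappa$. Hence $\hat U=X^\kappa$ and (i) holds.

Suppose now that $X^2=X$. Then $U$ has a basis of vectors with disjoint supports. Each of them has sum zero and thus takes both signs. For a basis vector $v$ we can write $v^\kappa=av+b\one+\sum_wc_ww$, where $w$ runs over the other basis vectors. If $d\geq2$, restriction to the support of $w$ gives $b=c_w=0$, and so $v^\kappa=av$. Then $\kappa$ is odd and the nonzero entries of $v$ have equal absolute values, which is (ii).

There remains the case $U=\R v$. The entries of $v$ are roots of $t^\kappa-at-b$. If $v$ takes only two values, (i) holds. Otherwise Rolle's theorem shows that $\kappa$ is odd and that $v$ takes exactly three values $x,y,z$. The second divided difference $\delta(x,y,z)$ of the function $t^\kappa$ then vanishes. If the values are of the form $0,\pm c$, then (ii) holds.

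The vector $v$ is an eigenvector of $A$, hence a cosine wave. It takes each value at most twice in its minimal period $L$, so $3\leq L\leq6$.
\begin{itemize}
\item If $L$ is even, then $v_{j+L/2}=-v_j$ and the values are $0,\pm c$.
\item If $L=5$, then two entries in a period agree. The five phases are then symmetric about $0$, and up to a common factor the values are $1$, $\cos\frac{2\pi}5>0$ and $\cos\frac{4\pi}5>-1$. But $\delta(x,y,z)$ is a positive multiple of the mean of $(t_1x+t_2y+t_3z)^{\kappa-2}$ over the simplex $t_i\geq0$, $\sum t_i=1$. So it is strictly increasing in each argument. Since $\delta(1,0,-1)=0$, this case is impossible.
\item If $L=3$, then $v\in\Pi$. In the notation of (\ref{cubic}), $\delta(x,y,z)$ is the coefficient of $t^{\kappa-2}$ in
$$\frac1{(1-xt)(1-yt)(1-zt)}=\sum_{i\geq0}(s_2t^2+s_3t^3)^i\ .$$
For odd $\kappa\geq5$ this coefficient is $s_3$ times a positive number. So $xyz=0$ and the values are $0,\pm c$. For $\kappa=3$ our choice of $m$ means that $M=\{4\}$, and $V$ is a line in $\Pi$.\qedhere
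\end{itemize}
\end{proof}

\section{Invariant cones}\label{cones}

We use some standard facts about real algebraic sets \cite[Chapters 2 and 3]{BCR}. The polynomials vanishing on an irreducible set $B$ form a prime ideal. Proper algebraic subsets of $B$ have smaller dimension. The nonsingular points of $B$ are Zariski open and dense, and they form a manifold of dimension $\dim B$. The dimension of a semialgebraic set is preserved by Zariski closure and by injective polynomial maps.

A polynomial vector field $Y$ is \emph{tangent} to an algebraic set if $dh(Y)$ vanishes on that set whenever the polynomial $h$ does. Since trajectories are analytic, this is equivalent to invariance. Such a $Y$ is also tangent to each irreducible component. Indeed, an analytic curve in the set lies entirely in one of the components, and the points that belong to no other component are Zariski dense in a given one. In particular, the components of a $\g$-invariant algebraic cone are $\g$-invariant cones.

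The aim of this section is the following result.

\begin{proposition}\label{cone}
An irreducible $\g$-invariant algebraic cone $Z\subset E\times E$ that is not contained in $\cE$ is a symmetric manifold.
\end{proposition}

Fix such a $Z$, and let $B\subset E$ be the Zariski closure of its projection to the positions. This is an irreducible cone. If the polynomial $h(q)$ vanishes on $B$, then differentiation along the flow of $H_0$ gives
\begin{equation}\label{dh}
dh_q(p)=0\qquad\mbox{and}\qquad d^2h_q(p,p)=dh_q(Aq)\qquad\mbox{for }(q,p)\in Z\ .
\end{equation}
By (\ref{flows}) we may replace $p$ by $p+s\Phi_m(q)$. So every $\Phi_m$ with $m\in M$ is tangent to $B$.

\begin{lemma}\label{dim}
There is an $m\in M$ with $\dim\Phi_m(B)=\dim B$.
\end{lemma}

\begin{proof}
If $m\in M$ is even, then $P_m$ is strictly convex on $E$ and $\Phi_m$ is injective. So let all elements of $M$ be odd, and suppose that $\dim\Phi_m(B)<\dim B$ for one of them.

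Let $B^\circ$ be the set of nonsingular points of $DB$ at which only those coordinates vanish that vanish on all of $DB$. At every $r\in B^\circ$, the derivative of $r\mapsto D^Tr^{m-1}$ annihilates a tangent vector $\xi\neq0$. This means that $r^{m-2}\xi=c\one$. Since $\xi_j=0$ wherever $r_j=0$, we have $c\neq0$. Hence no $r_j$ vanishes, and the vector field $r^{2-m}$ is tangent to $B^\circ$. Differentiating $\sum_jr_j=0$ repeatedly along it, we find
$$\sum_jr_j\,\big(r_j^{1-m}\big)^s=0\qquad\mbox{for }s=0,1,2,\ldots$$
By Vandermonde's determinant, the values $a$ and $-a$ occur equally often among the $r_j$, for every $a$. As $m$ is odd, $P_m$ vanishes on $B$. Since $\Phi_m$ is tangent to $B$, so does $dP_m(\Phi_m)=|\Phi_m|^2$.

Thus $r^{m-1}\in\R\one$ for all $r\in DB$. By irreducibility, $DB$ is a line spanned by a vector $v$ with entries $\pm1$. Taking $h$ linear in (\ref{dh}) gives $Z\subset B\times B$ and $AB\subset B$. So $v_{j-1}+v_{j+1}=cv_j$ with $c=-2$ or $c=0$. This makes $B$ one of the lines of case (b), contrary to $Z\not\subset\cE$.
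\end{proof}

\begin{lemma}\label{base}
$B$ is a symmetric subspace, $Z\subset B\times B$, and $Z$ projects onto $B$.
\end{lemma}

\begin{proof}
We first compare $B$ with the algebraic cone $C=\{p\mid(0,p)\in Z\}$. If $(q,p)\in Z$, then $s^{-1}(q,p+s\Phi_m(q))\in Z$. Letting $s\to\infty$ and taking the Zariski closure, we get $\Phi_m(B)\subset C$. By Lemma \ref{dim}, $\dim C\geq\dim B$. On the other hand the flow of $H_0$ gives $\varphi_tC\subset B$. Dividing by $t$ and letting $t\to0$, we also get $C\subset B$. Since $B$ is irreducible,
$$C=B=\varphi_tB\qquad\mbox{for small }t>0\ .$$

For $q\in B$ we can therefore start at $(0,\varphi_t^{-1}q)\in Z$ and apply the two flows (\ref{flows}). This yields
$$\big(q,\ \psi_tq+s\Phi_m(q)\big)\in Z\ ,\qquad\psi_t=\sum_k\omega_k\cot(\omega_kt)\,\pi_k\ ,$$
for all $s\in\R$, all $m\in M$ and all small $t>0$. In particular $Z$ projects onto $B$.

The functions $\cot\omega_kt$ are linearly independent, because their first positive poles are distinct. So the first identity in (\ref{dh}) shows that every vector field $\pi_kq$ is tangent to $B$, and hence so is $Aq$. The second identity then reads $d^2h_q(p,p)=0$ on $Z$. We insert $p=\psi_tq+s\Phi_m(q)$, take the term linear in $s$ and use the independence once more. The result is
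$$d^2h_q\big(\pi_kq,\Phi_m(q)\big)=0\qquad\mbox{for }q\in B\ .$$
Now differentiate the identity $dh_q(\pi_kq)=0$ along the tangent field $\Phi_m$. By the last formula, only $dh_q(\pi_k\Phi_m(q))=0$ remains. We have shown that
\begin{equation}\label{tangent}
\mbox{all the vector fields }\pi_kq\mbox{ and }\pi_k\Phi_m(q)\mbox{ are tangent to }B\ .
\end{equation}
In particular, $B$ is mapped into itself when a component $\pi_kq$ is multiplied by a positive number. As $B$ is algebraic, the same holds for any real number.

Divide the indices $k$ into three classes. Let $K_0$ contain those with $\pi_kB=\{0\}$, let $K_1$ contain those with $B+E_k=B$, and let $K_2$ contain the others. For $k\in K_0$, (\ref{tangent}) gives $\pi_k\Phi_m=0$ on $B$.

For $k\in K_2$, the vectors $\pi_kq$ and $\pi_k\Phi_m(q)$ are linearly dependent at every $q\in B$. If not, then $\dim E_k=2$ and their determinant $\Delta(q)$ does not vanish identically on $B$. By Cramer's rule and (\ref{tangent}), the field $\Delta(q)e$ is tangent to $B$ for every $e\in E_k$. The ideal of $B$ is prime, so the constant field $e$ is itself tangent. This would put $k$ in $K_1$.

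For $q\in B$ with $\pi_kq\neq0$ for all $k\in K_2$, it follows that
$$V_q=\bigoplus_{k\in K_1}E_k\ \oplus\ \bigoplus_{k\in K_2}\R\,\pi_kq$$
satisfies $q\in V_q\subset B$. It is $A$-invariant, and each $\Phi_m$ maps a dense subset of $V_q$ into $V_q$. So $V_q$ is admissible. The points $q$ in question are Zariski dense in $B$. By Proposition \ref{linear}, $B$ is thus covered by finitely many symmetric subspaces contained in $B$, together with $\Pi$ in case (a). By irreducibility, $B$ is symmetric, or we are in case (a) and $B\subset\Pi$. Finally, (\ref{dh}) shows that $Z\subset V\times V$ for every linear subspace $V\supset B$. This excludes the second possibility and completes the proof.
\end{proof}

It remains to show that the momenta in $Z$ are unconstrained. We do this by studying an algebra of polynomials that is closed under $\nabla F\cdot\nabla G$. Algebras with this property also occur in invariant theory \cite{MR}, but we need no results about them.

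\begin{lemma}\label{rank}
Let $V$ be a symmetric subspace of dimension $d$ with $V\times V\not\subset\cE$. Then there are $F_1,\ldots,F_d\in\g$ whose restrictions to $V\times V$ depend only on $q$ and have independent gradients on an open dense subset of $V$.
\end{lemma}

\begin{proof}
We restrict all functions to $V\times V$. This respects the brackets in $\g$, since the $X_F$ are tangent to this symplectic subspace. Note that $V$ is the sum of the spaces $V_k=V\cap E_k$. Consider the following graded spaces of polynomials on $V$:
$$\cS=\{F\in\g\mid F\mbox{ depends only on }q\}\ ,\qquad\cS'=\{q\mapsto F(0,q)\mid F\in\g\}\ .$$
Let $\cA$ be the algebra of all polynomials on $V$ that are algebraic over the field $\R(\cS)$. By the Jacobian criterion, we have to prove that $\cA$ has transcendence degree $d$.

\medskip\noindent
\emph{Step 1: $\cA$ contains the functions $\rho_k=|\pi_kq|^2$.} The bracket with $H_0$ preserves each of the finite dimensional homogeneous parts of $\g$, and hence so does the flow of $H_0$. By (\ref{flows}), $F\circ\varphi_t\in\cS'$ for every $F\in\cS$. Taking $F$ homogeneous, dividing by $t^{\deg F}$ and letting $t\to0$, we get $\cS\subset\cS'$.

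Conversely, let $F\in\g$ be homogeneous of degree $l$. The coefficients of the polynomial $s\mapsto F(q,p+s\Phi_m(q))$ are multiples of iterated brackets of $F$ with $P_m$. The coefficient of $s^l$ is $F(0,\Phi_m(q))$. So $\cS'\circ\Phi_m\subset\cS$. By Lemma \ref{dim}, applied to the cone $V\times V$, we can choose $m$ so that $\Phi_m(V)$ is Zariski dense in $V$. Composition with $\Phi_m$ then preserves algebraic independence. Hence $\cS$ and $\cS'$ have the same transcendence degree, and $\cS'\subset\cA$.

It follows that $\cS\circ\varphi_t\subset\cA$, and therefore $\cA\circ\varphi_t\subset\cA$ for small $t>0$. Since $|q|^2=2H_0(0,q)\in\cS'$, we obtain
$$|\varphi_tq|^2=\sum_k\omega_k^{-2}\sin^2(\omega_kt)\,\rho_k\in\cA\ .$$
The functions $\sin^2\omega_kt$ are linearly independent, so $\rho_k\in\cA$.

\medskip\noindent
\emph{Step 2: $\cA$ is closed under the product $\nabla F\cdot\nabla G$.} For $F,G\in\cS$ this product is $\{F,\{G,H_0\}\}\in\cS$. For $F\in\cA$, differentiation of its minimal equation shows that $\nabla F=\sum c_i\nabla F_i$, with $F_i\in\cS$ and $c_i$ algebraic over $\R(\cS)$. The claim follows by bilinearity.

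\medskip\noindent
\emph{Step 3: $\cA$ is closed under angular derivatives.} Let $K=\{k\mid\dim V_k=2\}$. For $k\in K$, let $\partial_k$ be the derivative with respect to the polar angle in $V_k$. By Steps 1 and 2, $\cA$ is closed under the operators $F\mapsto\pi_kq\cdot\nabla F$. So it is graded by the degrees in the separate variables $\pi_kq$.

Let $F\in\cA$ have degree $d_k$ in $\pi_kq$ for each $k$. The terms of $|\nabla F|^2=\sum_k|\pi_k\nabla F|^2$ have different multidegrees, so each of them lies in $\cA$. For $k\in K$ we get
$$(\partial_kF)^2=\rho_k|\pi_k\nabla F|^2-d_k^2F^2\in\cA\ .$$
Thus $\partial_kF$ is algebraic over $\R(\cS)$, that is $\partial_kF\in\cA$. Consequently $\cA\otimes\mathbb{C}$ is spanned by weight vectors: polynomials $F\neq0$ with $\partial_kF=iw_kF$ for some weight $w\in\Z^K$.

\medskip\noindent
\emph{Step 4: the weights span $\R^K$.} Otherwise some nonzero combination $\sum c_k\partial_k$ annihilates $\cA$, and in particular every $P_m$ with $m\in M$. It generates rotations $g_s$ of $V$ that commute with $A$ and the $\Phi_m$. These map admissible subspaces of $V$ to admissible subspaces.

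The admissible subspace $V'=V\cap\Fix S$ meets each plane $V_k$, $k\in K$, in a line. So there are infinitely many different spaces $g_sV'$. By Proposition \ref{linear} we are in case (a), and some $g_sV'$ is a line in $\Pi$. Hence $K=\{n/3\}$ and $\Pi\subset V$. The only elements of $\Gamma$ that fix $\Pi$ pointwise are the powers of $R^3$. So $V=E\cap\Fix R^{3l}$ with $3l$ dividing $n$. For $l\geq2$ the set $K$ would contain both $n/3$ and $n/(3l)$. Therefore $V=\Pi$, which we have excluded.

\medskip\noindent
To conclude, choose finitely many weight vectors whose weights span $\R^K$. Take a point $q\in V$ at which none of them vanishes, and at which $\rho_k\neq0$ whenever $V_k\neq\{0\}$. A vector at $q$ that is annihilated by all $d\rho_k$ has the form $\sum_{k\in K}c_k\partial_k$. If it is also annihilated by the differentials of the chosen weight vectors, then $c\cdot w=0$ for all their weights, and so $c=0$. The differentials of $\cA$ thus have rank $d$ at $q$.
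\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
By Lemma \ref{base}, $Z$ lies in a symmetric manifold $V\times V$ and projects onto $V$. It is invariant under the flows $(q,p)\mapsto(q,p-t\nabla F_i(q))$ of the functions of Lemma \ref{rank}. So it contains $\{q\}\times V$ for a dense set of $q\in V$, and $Z=V\times V$.
\end{proof}

\section{Invariant sets of arbitrary shape}\label{mfds}

A scalable set need not be a cone, and it need not be algebraic. But the set on which $\g$ loses rank is both.

For a symmetric subspace $V$, let $\Sigma_V$ be the set of points of $V\times V$ that lie in no smaller symmetric manifold. These sets partition the phase space: two states lie in the same $\Sigma_V$ exactly when they have the same isotropy group. The smaller symmetric manifolds have codimension at least two in $V\times V$. So $\Sigma_V$ is connected, open and dense in $V\times V$.

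\begin{proposition}\label{transitive}
If $V\times V\not\subset\cE$, then the vectors $X_F(z)$, $F\in\g$, span $V\times V$ at every point $z\in\Sigma_V$.
\end{proposition}

\begin{proof}
Let $Y\subset V\times V$ be the set where they do not. It is the common zero set of the determinants $\det(X_{G_1},\ldots,X_{G_{2d}})$, taken in $V\times V$, with $d=\dim V$ and $G_i\in\g$ homogeneous. So $Y$ is an algebraic cone. The derivative of such a determinant along the divergence free field $X_F$ is
$$\sum_i\det(X_{G_1},\ldots,[X_F,X_{G_i}],\ldots,X_{G_{2d}})\ .$$
For $F\in\g$ all iterated derivatives therefore vanish on $Y$. By analyticity, $Y$ is $\g$-invariant.

With $F_i$ as in Lemma \ref{rank}, the functions $F_i$ and $\{F_i,H_0\}=p\cdot\nabla F_i$ have vector fields of the form $(0,-\nabla F_i)$ and $(\nabla F_i,*)$. Hence $Y\neq V\times V$. By Proposition \ref{cone}, each component of $Y$ is a smaller symmetric manifold or lies in $\cE\cap(V\times V)$. The latter set is also a union of smaller symmetric manifolds. So $Y$ does not meet $\Sigma_V$.
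\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Symmetric manifolds and exceptional leaves are invariant, and their dilates are sets of the same kind. So their unions are scalable. The statement about $|M|+1$ values is part of Lemma \ref{lie}.

Conversely, let $N$ be closed and scalable, and hence $\g$-invariant. Let $z\in N\setminus\cE$, say $z\in\Sigma_V$. At any point of $N\cap\Sigma_V$, Proposition \ref{transitive} provides vector fields $X_F$ that form a basis of $V\times V$. Composing their flows and using the inverse function theorem, we see that $N\cap\Sigma_V$ is open in $\Sigma_V$. It is also closed and nonempty. So $N$ contains $\Sigma_V$ and its closure $V\times V$.

It remains to show that $N\cap\cE$ is a union of leaves. In case (b) this is clear, as the leaves are orbits. In case (a), the restriction of $\g$ to $\cE$ contains $|q|^4$, $|p|^2+3|q|^2$ and their bracket, which is a multiple of $|q|^2\,q\cdot p$. Where $q\neq0$, the vector fields of these three functions span the tangent space of the $SL_2(\R)$-orbit. A point with $q=0$ and $p\neq0$ is moved into that region by the flow of $H_0$. As before, the intersection of $N$ with a leaf is open and closed in that leaf. The leaves are connected, so the proof is complete.
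\end{proof}

\section{Examples and consequences}

Our first consequence concerns one fixed lattice.

\begin{corollary}
The invariant linear subspaces of $E\times E$ are the symmetric manifolds and, in case (a), the planes $\ell\times\ell$ with $\ell$ a line in $\Pi$. If $W''>0$ on $\R$, these are also the only invariant affine subspaces.
\end{corollary}

\begin{proof}
An invariant linear subspace is scalable. By Proposition \ref{cone} it is a symmetric manifold unless it lies in $\cE$. In case (b) the planes in $\cE$ contain no invariant lines. In case (a) the subspace is invariant under $SL_2(\R)$, and hence of the form $V\times V$ with $V\subset\Pi$.

If $W''>0$, then $H$ is proper and strictly convex, so it has a unique minimum on any affine subspace. If the subspace is invariant, this minimum is an equilibrium, by conservation of energy. The only equilibrium is the origin.
\end{proof}

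So every invariant linear subspace is automatically symplectic. Except for the waves of period three in the $\beta$-lattice, the smallest invariant subspace containing a given state is the full fixed point set of its isotropy group. The reduction of the dimension of a bush that is allowed for in \cite{CRZ} occurs in no other case. In particular, the lists in \cite{CR} of three types of nonlinear normal modes for the $\alpha$-lattice and six for the $\beta$-lattice contain all invariant lines through the origin, once the phase of the period three wave is left free.

Theorem \ref{main} also has a version for manifolds that are not closed.

\begin{corollary}
Let $N\not\subset\cE$ be a connected smooth embedded submanifold of $E\times E$, and suppose that $X_H$ is tangent to $\lambda N$ for all $\lambda>0$. Then $N$ is an open subset of a symmetric manifold.
\end{corollary}

\begin{proof}
The expansion in Lemma \ref{lie} shows that all $X_F$, $F\in\g$, are tangent to $N$. Choose $z\in(N\setminus\cE)\cap\Sigma_V$ with $d=\dim V$ as large as possible. By Proposition \ref{transitive}, $N$ contains a neighbourhood of $z$ in $V\times V$. The isotropy groups of points near $z$ are contained in that of $z$. By maximality of $d$, the points of $N$ near $z$ therefore lie in $V\times V$, and $\dim N=2d$.

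Now $N$ is covered by $V\times V$ and by finitely many symmetric manifolds that do not contain $V\times V$. These meet $V\times V$ in dimension at most $2d-2$. Removing the intersections leaves a connected dense subset of $N$, which must lie in $V\times V$. So $N\subset V\times V$, and $N$ is open there because the dimensions agree.
\end{proof}

Finally, consider two $\beta$-lattices with different values of $a_4$, one of which may be zero. Their vector fields span the same space as $X_{H_0}$ and $X_{P_4}$. By Lemma \ref{lie}, Theorem \ref{main} describes all their common closed invariant sets. If $3$ does not divide $n$, these are just the unions of symmetric manifolds. For every $n\geq4$, a continuous function that is conserved by both lattices is constant, since its level set through a point of $\Sigma_E$ is the whole phase space. The same holds for two $\alpha$-lattices, with case (b) in the place of case (a).

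\section{Other lattices}

The lattice with fixed ends and $l-1$ moving particles is the manifold $\Fix S$ in the periodic lattice with $2l$ particles \cite{Rink}. So Theorem \ref{main} also classifies its closed scalable sets. Case (a) contributes nothing new there, because $\Pi\cap\Fix S$ is a single symmetric line. With fixed ends, the $\beta$-lattice has no exceptions for any number of particles.

The Klein-Gordon lattice has phase space $\R^n\times\R^n$ and Hamiltonian
$$H=\sum_{j\in\Z/n\Z}\frac12p_j^2+\frac12(q_{j+1}-q_j)^2+W(q_j)\ .$$
We take $W$ as in (\ref{pot}), but with any coefficient of $x^2$. The symmetry group is $\Gamma=\langle R,S,T\rangle$ if $W$ is even and $\Gamma=\langle R,ST\rangle$ otherwise.

\begin{theorem}
The closed scalable sets of the Klein-Gordon lattice are the finite unions of manifolds $V\times V$, where $V=\{0\}$ or $V=\Fix G$ for a subgroup $G\subset\Gamma$.
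\end{theorem}

\begin{proof}
Let $H_0$ be the quadratic part of $H$, let $P_m=\frac1m\sum_jq_j^m$, and define $\g$ as before. Lemma \ref{lie} is unchanged. The arguments of Section \ref{mfds} apply with $\cE=\emptyset$ once we have the analogues of Lemma \ref{rank} and Proposition \ref{cone}.

Choose $m\in M$, odd if possible. Since $\nabla P_a\cdot\nabla P_b=(a+b-2)P_{a+b-2}$, the algebra $\g$ contains $P_{2+s(m-2)}$ for all $s\geq1$. Consider the equations $x_i=0$, $x_i=x_j$ and, if $m$ is even, $x_i=-x_j$. Let $V(q)$ be the subspace defined by those that $q$ satisfies. By Vandermonde's determinant, the gradients $q^{1+s(m-2)}$ span $V(q)$. For generic $q\in\Fix G$ we have $V(q)=\Fix G$. This is the analogue of Lemma \ref{rank}.

Let $Z$ be an irreducible $\g$-invariant algebraic cone and define $B$ as before. On a Zariski open dense subset of $B$, the space $V(q)$ is a fixed subspace $V\supset B$. The first identity in (\ref{dh}) gives $Z\subset V\times V$. Hence $Z$ contains $\{q\}\times V$ for a Zariski dense set of $q\in B$. Being a closed cone, it contains $\{0\}\times V$. The flow of $H_0$ then gives $V\subset B$, as in Lemma \ref{base}. So $Z=V\times V$, and $AV\subset V$.

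By Lemma \ref{ring}, $V=\Fix G$ for a group $G$ of maps (\ref{signed}). If $W$ is even, then $G\subset\Gamma$. If $W$ is not even and $V\neq\{0\}$, then $V$ contains a nonzero vector with nonnegative entries. So all elements of $G$ have $\sigma=1$, and again $G\subset\Gamma$.
\end{proof}

\section{Discussion}

The symmetry method of \cite{CNA,Rink} finds all invariant manifolds of the FPU lattice that exist at every amplitude, apart from those in the set $\cE$. This holds for each individual anharmonic analytic potential and each number of particles, with no genericity or nonresonance condition. A further study of mode coupling coefficients cannot produce new invariant subspaces, and allowing curved manifolds adds only the exceptional leaves and their unions.

The classification does not cover invariant sets whose shape changes with the amplitude, such as general periodic orbits and KAM tori. Our proof uses that the lattice is finite, and for the FPU lattice it also uses that the linear frequencies have multiplicity at most two. We therefore make no claim about the thermodynamic and continuum limits, or about lattices in higher dimensions.

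\end{document}
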